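\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\hR}{\widehat R}
\newcommand{\hV}{\widehat V}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of norm decay of transfer operators for semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Melbourne, Paviato and Terhesiu that a Dolgopyat estimate implies exponential decay in H\"older norm for the transfer operators of a nonuniformly expanding semiflow. The proof uses no operator renewal equation, quasicompactness or perturbation theory of eigenvalues.
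\end{abstract}

\section{Introduction}

For many expanding maps, exponential mixing comes with the stronger statement that the iterates of the transfer operator converge in a H\"older norm, see for instance~\cite{AD01}. Such statements are harder to obtain in continuous time. The method of Pollicott~\cite{Pollicott85} and Dolgopyat~\cite{Dolgopyat98} is aimed at correlation functions rather than at the transfer operators $L_t$ of the semiflow. A spectral gap for $L_t$ is available in certain smooth cases on anisotropic spaces~\cite{Tsujii08}, but not on H\"older spaces of exponent above $\frac12$~\cite{MPTgap}.

Melbourne, Paviato and Terhesiu~\cite{MPT} proved that, given a Dolgopyat estimate, $L_tv$ nevertheless decays exponentially in H\"older norm when $v$ has mean zero, is smooth along the flow and is suitably supported. Theirs is the only proof that we know of. It starts from the operator renewal equation of~\cite{MT17} on a thickened cross-section, and reconstructs the Laplace transform of $L_t$ by means of six auxiliary families of operators. The spectral theory needed on the cross-section is recalled from~\cite{AraujoM16}.

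In this paper, we give a direct proof. On a suspension over $Y$, we can write
\[
(L_tv)(y,u)=v(y,u-t)+W(t-u)(y),
\]
where the first term is the mass that has not yet reached the roof. The second term depends on $t$ and $u$ only through $\tau=t-u$. We take the Laplace transform in $\tau$ instead of $t$. The result is the resolvent of the twisted transfer operator on $Y$, applied to one explicit function. A single shift of an absolutely convergent contour integral then bounds $L_tv$ and $\partial_uL_tv$ together. We also prove the required properties of the resolvent from scratch, using elementary inequalities.

The ingredients have precedents. The pointwise formula for $L_t$ from which we start appears in~\cite[Proposition~3.13]{MPT}, where it serves only to commute $L_t$ with $\partial_u$. The function $W$ is a renewal sum of the kind studied by Lalley~\cite{Lalley89} and Kombrink~\cite{Kombrink}, and the formula for its transform is a pointwise version of Pollicott's formula for correlations~\cite{Pollicott85}. Exponential error terms for renewal sums were derived from Dolgopyat-type estimates by Fourier inversion by Li~\cite{Li}, for products of random matrices, and by Algom, Rodriguez Hertz and Wang~\cite{ARW}, for iterated function systems. Our contribution is to show that this route gives the full theorem of~\cite{MPT}, and to carry it out without the usual spectral machinery. No result from these papers is assumed.

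Section~\ref{sec:setup} contains the hypotheses and the statement, Theorem~\ref{thm:main}. The proof occupies Section~\ref{sec:proof}.

\paragraph{Notation}
Throughout, $s=a+ib$ with $a,b\in\R$. We write $x\ll x'$ if $x\le Cx'$ for a constant $C$ depending only on the semiflow and the parameters of the function spaces.

\section{Setup and statement of the theorem}
\label{sec:setup}

The setting is that of~\cite[Section~2]{MPT}. We are given a bounded metric space $(Y,d)$, a Borel probability measure $\mu$, a finite or countable measurable partition $\{Y_j\}$, and a $\mu$-preserving map $F:Y\to Y$ taking each $Y_j$ bijectively onto $Y$. The preimage of $y$ in $Y_j$ is denoted $y_j$, and $g=d\mu/(d\mu\circ F)$. We are also given a roof function $\varphi:Y\to[2,\infty)$, and we put $\Phi_j=\sup_{Y_j}\varphi$.

Suppose that for some $\eta\in(0,1]$, $\lambda>1$ and $C_0>0$, and for all $y,y'\in Y$ and all $j$,
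\begin{equation}\label{eq:hyp}
\begin{gathered}
d(y_j,y_j')\le\lambda^{-1}d(y,y'),\\
|\log g(y_j)-\log g(y_j')|+|\varphi(y_j)-\varphi(y_j')|\le C_0\,d(y,y')^\eta .
\end{gathered}
\end{equation}
Suppose also that $\varphi$ has exponential tails, and fix any $\delta>0$ for which
\begin{equation}\label{eq:tail}
\textstyle\sum_j\mu(Y_j)e^{\delta\Phi_j}<\infty .
\end{equation}

Let $g_n=\prod_{k=0}^{n-1}g\circ F^k$ and $\varphi_n=\sum_{k=0}^{n-1}\varphi\circ F^k$. The transfer operator $R$ of $F$ satisfies
\[
(R^nf)(y)=\sum_{F^nz=y}g_n(z)f(z),\qquad R1=1 .
\]
As in~\cite{MPT}, null sets are disregarded, so that bijectivity and these identities hold at every point. Since $\int_Yg(y_j)\,d\mu(y)=\mu(Y_j)$, it follows from~\eqref{eq:hyp} that $g(y_j)\ll\mu(Y_j)$.

The semiflow $F_t$ on $Y^\varphi=\{(y,u):y\in Y,\ 0\le u\le\varphi(y)\}$ increases $u$ at unit speed, a point that reaches $(y,\varphi(y))$ continuing from $(Fy,0)$. It preserves the probability measure $\mu^\varphi=\bar\varphi^{-1}\mu\times{\rm Leb}$, where $\bar\varphi=\int_Y\varphi\,d\mu$. Its transfer operators are defined by
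$\int L_tv\;w\,d\mu^\varphi=\int v\;w\circ F_t\,d\mu^\varphi$ for $v\in L^1$, $w\in L^\infty$. Pointwise statements about $L_tv$ refer, as in~\cite{MPT}, to the version given by summing over preimages, see~\eqref{eq:pointwise}.

\paragraph{Function spaces}
The Banach space $\cF_\eta(Y)$ consists of those $f:Y\to\C$ for which $\|f\|_\eta=|f|_\infty+|f|_\eta$ is finite. Here $|f|_\eta$ is the least constant such that $|f(y)-f(y')|\le|f|_\eta\,d(y,y')^\eta$ whenever $y,y'$ lie in the same $Y_j$.

For a function $v$ on $Y^\varphi$, let $|v|_{\delta,\infty}$ and $|v|_{\delta,\eta}$ be the least constants such that
\[
|v(y,u)|\le|v|_{\delta,\infty}\,e^{\delta u},\qquad
|v(y,u)-v(y',u)|\le|v|_{\delta,\eta}\,e^{\delta u}d(y,y')^\eta
\]
whenever $(y,u),(y',u)\in Y^\varphi$ with $y,y'$ in the same $Y_j$. The norms
\[
\|v\|_{\delta,\eta}=|v|_{\delta,\infty}+|v|_{\delta,\eta},\qquad
\|v\|_{\delta,\eta,m}=\max_{0\le k\le m}\|\partial_u^kv\|_{\delta,\eta}
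\]
define the spaces $\cF_{\delta,\eta}(Y^\varphi)$ and $\cF_{\delta,\eta,m}(Y^\varphi)$. Derivatives at $u=0$ and $u=\varphi(y)$ are one-sided.

\begin{defn}
An observable $v$ has \emph{good support} if, for some $r>0$, it vanishes outside $\{r\le u\le\varphi(y)-r\}$. We extend such observables by zero to $Y\times\R$.
\end{defn}

\paragraph{Dolgopyat estimate}
Put $\hR(s)f=R(e^{-s\varphi}f)$, so that $\hR(s)^nf=R^n(e^{-s\varphi_n}f)$. The last hypothesis is that, for some $\gamma\in(0,1)$, $m_0\ge0$ and $\eps_0,A,D>0$, the operator norms on $\cF_\eta(Y)$ satisfy
\begin{equation}\label{eq:Dolg}
\|\hR(s)^n\|_\eta\le|b|^{m_0}\gamma^n
\qquad\text{for }|a|<\eps_0,\ |b|\ge D,\ n\ge A\log|b| .
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}--\eqref{eq:Dolg}. There are constants $\eps,C>0$ such that every $v\in\cF_{\delta,\eta,4}(Y^\varphi)$ with good support satisfies
\[
\Big\|L_tv-\int_{Y^\varphi}v\,d\mu^\varphi\Big\|_{\delta,\eta,1}\le Ce^{-\eps t}\|v\|_{\delta,\eta,4},\qquad t>0 .
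\]
\end{thm}

\begin{rmk}
For $v$ of mean zero this is~\cite[Theorem~2.2]{MPT}, with $m=4$ in place of an unspecified number $m$ of derivatives. It is noted in~\cite[Remark~2.4]{MPT} that $m=3$ is enough if $m_0<1$. In Remark~\ref{rmk:three} we obtain $m=3$ for all $m_0$.

The proof in~\cite{MPT} takes $\delta$ sufficiently small. We need only~\eqref{eq:tail}, which is equivalent to integrability of $e^{\delta u}$, and hence to the inclusion $\cF_{\delta,\eta}(Y^\varphi)\subset L^1$. If $\varphi$ is bounded, then all $\delta\ge0$ give equivalent norms, so $\delta=0$ is covered too.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

There are three steps. Subsection~\ref{sec:basic} contains the one H\"older computation that we need. In Subsection~\ref{sec:res} we invert $I-\hR(s)$ near the imaginary axis. In Subsection~\ref{sec:contour} we write $L_tv$ as a contour integral and read off the theorem.

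\subsection{Estimates on $Y$}
\label{sec:basic}

For $|a|<\delta/2$ and $v\in\cF_{\delta,\eta}(Y^\varphi)$, define functions on $Y$ by
\[
v_s(y)=\int_0^{\varphi(y)}e^{-s(\varphi(y)-u)}v(y,u)\,du,\qquad \hV(s)v=Rv_s .
\]
Let $\rho(a)=|R(e^{|a|\varphi})|_\infty\ge1$. Part~(a) below is the usual Lasota--Yorke inequality, and part~(b) is close to~\cite[Proposition~3.8]{MPT}.

\begin{prop}\label{prop:basic}
The operators $\hR(s):\cF_\eta(Y)\to\cF_\eta(Y)$ and $\hV(s):\cF_{\delta,\eta}(Y^\varphi)\to\cF_\eta(Y)$ are analytic on $\{|a|<\delta/2\}$. There is a constant $C_1$ such that on this strip
\begin{itemize}
\item[(a)] $|\hR(s)f|_\infty\le\rho(a)|f|_\infty$ and $|\hR(s)f|_\eta\le\rho(a)\lambda^{-\eta}|f|_\eta+C_1(1+|b|)|f|_\infty$;
\item[(b)] $|\hV(s)v|_\infty\le C_1\|v\|_{\delta,\eta}$ and $|\hV(s)v|_\eta\le C_1(1+|b|)\|v\|_{\delta,\eta}$.
\end{itemize}
\end{prop}

\begin{proof}
With $k_j(y,u)=g(y_j)e^{-s(\varphi(y_j)-u)}$, we have
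\[
(\hR(s)f)(y)=\sum_jk_j(y,0)f(y_j),\qquad
(\hV(s)v)(y)=\sum_j\int_0^{\varphi(y_j)}k_j(y,u)v(y_j,u)\,du .
\]
Put $\omega_j(u)=\mu(Y_j)e^{\delta(\Phi_j-u)/2}$. Then $|k_j(y,u)|\ll\omega_j(u)$ for $0\le u\le\varphi(y_j)$. By~\eqref{eq:hyp} and the inequality $|e^x-e^{x'}|\le|x-x'|\max\{|e^x|,|e^{x'}|\}$,
\[
|k_j(y,u)-k_j(y',u)|\ll(1+|b|)\,\omega_j(u)\,d(y,y')^\eta
\quad\text{for }0\le u\le\min\{\varphi(y_j),\varphi(y_j')\}.
\]
Since $\sum_j|k_j(y,0)|\le\rho(a)$ and $\sum_j\omega_j(0)<\infty$, we obtain~(a) on writing the difference of the $j$th terms at $y$ and $y'$ as
\[
k_j(y,0)\big(f(y_j)-f(y_j')\big)+\big(k_j(y,0)-k_j(y',0)\big)f(y_j') .
\]

Next, $\int_0^{\Phi_j}\omega_j(u)e^{\delta u}\,du\ll\mu(Y_j)e^{\delta\Phi_j}$, which is summable by~\eqref{eq:tail}. This gives the first bound in~(b). With the same splitting, it also gives the second bound for the part of the integrals where $u\le\min\{\varphi(y_j),\varphi(y_j')\}$. The remaining interval has length at most $C_0d(y,y')^\eta$, and on it the integrand is $\ll\mu(Y_j)e^{\delta\Phi_j}|v|_{\delta,\infty}$. Summing over $j$ completes the proof of~(b).

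For fixed $y$, both series converge uniformly on the strip, so their sums are analytic in $s$. Cauchy's inequalities, applied to these scalar functions and to their H\"older difference quotients, show by (a) and~(b) that the Taylor series of $\hR$ and $\hV$ converge in operator norm.
\end{proof}

In particular, $\rho(a)\to\rho(0)=1$ as $a\to0$. Fix $K\ge1$ so large that $\theta=\lambda^{-\eta}+C_1/K<1$. Following~\cite{Dolgopyat98}, we use a norm adapted to the frequency, namely
\[
\|f\|_{(b)}=\max\Big\{|f|_\infty,\ \frac{|f|_\eta}{K(1+|b|)}\Big\},
\qquad\text{so that}\quad \|f\|_{(b)}\le\|f\|_\eta\ll(1+|b|)\|f\|_{(b)} .
\]
Proposition~\ref{prop:basic}(a) gives
\begin{equation}\label{eq:LY}
\|\hR(s)\|_{(b)}\le\rho(a),\qquad
\frac{|\hR(ib)^nf|_\eta}{K(1+|b|)}\le\theta\|f\|_{(b)}\quad\text{for }n\ge1 .
\end{equation}
If $v\in\cF_{\delta,\eta,m}(Y^\varphi)$ has good support, then $v_s=(-s)^{-m}(\partial_u^mv)_s$ by integration by parts. Using this for $|b|\ge1$, we deduce from Proposition~\ref{prop:basic}(b) that
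\begin{equation}\label{eq:V}
\|\hV(s)v\|_{(b)}\ll(1+|b|)^{-m}\|v\|_{\delta,\eta,m} .
\end{equation}

\subsection{From $\hR$ to $(I-\hR)^{-1}$}
\label{sec:res}

Let $Pf=\int_Yf\,d\mu$, regarded as a constant function. Then $PR=RP=P$.

\begin{lemma}\label{lem:Z}
For some $\eps\in(0,\delta/2)$, the inverse $Z(s)=(I-\hR(s))^{-1}$ exists on $\cF_\eta(Y)$ and is analytic for $|a|\le\eps$, $s\ne0$. It has a simple pole at $0$ with residue $\bar\varphi^{-1}P$, and
\[
\|Z(s)\|_{(b)}\ll(1+|b|)^{1/2}\qquad\text{for }|a|\le\eps,\ |s|\ge\eps .
\]
\end{lemma}

\begin{proof}
\emph{(i) Large $|b|$.}
Enlarging $D$ and $A$, we may suppose that $D\ge2$ and $A\log(1/\gamma)\ge m_0+1$. Take $0<\eps<\min\{\eps_0,\delta/2\}$ with $A\log\rho(\eps)\le\frac14$. For $|a|\le\eps$ and $|b|\ge D$, it follows from~\eqref{eq:LY} and~\eqref{eq:Dolg} that
\[
\sum_{n\ge0}\|\hR(s)^n\|_{(b)}
\ll\sum_{n<A\log|b|}\rho(\eps)^n+\sum_{n\ge A\log|b|}|b|^{m_0+1}\gamma^n
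\ll|b|^{1/4}\log|b|\ll|b|^{1/2}.
\]
So $Z(s)$ exists and obeys the stated bound in this region.

\smallskip
\emph{(ii) $s=ib$ with $b\ne0$.}
We pass to a large frequency by taking powers. This is done for eigenfunctions in~\cite[Lemma~3.1]{MPT}, following~\cite{AraujoM16}. Doing it on the whole unit ball removes the need for quasicompactness.

Fix an integer $q$ with $q|b|\ge D$. If $\|f\|_{(b)}\le1$, then $\|f^q\|_\eta\le1+qK(1+|b|)$. By~\eqref{eq:Dolg}, there is $n\ge1$ such that $|\hR(iqb)^n(f^q)|_\infty\le\frac12$ for all such $f$. Fix $y\in Y$, and let $\E$ denote the average over $z\in F^{-n}y$ with the probability weights $g_n(z)$. The function $\zeta=e^{-ib\varphi_n}f$ satisfies
\[
|\zeta|\le1,\qquad \E\zeta=(\hR(ib)^nf)(y),\qquad
|\E(\zeta^q)|=|(\hR(iqb)^n(f^q))(y)|\le\tfrac12 .
\]
To bound $|\E\zeta|$, we may multiply $f$ by a constant of modulus one and assume that $\E\zeta\ge0$. Then
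\[
\tfrac12\le\E|1-\zeta^q|\le q\,\E|1-\zeta|\le q\big(\E|1-\zeta|^2\big)^{1/2}\le q(2-2\E\zeta)^{1/2}.
\]
Hence $|\hR(ib)^nf|_\infty\le1-1/(8q^2)$. Together with~\eqref{eq:LY}, this shows that $\|\hR(ib)^n\|_{(b)}<1$. So $Z(ib)$ exists.

\smallskip
\emph{(iii) $s$ near $0$.}
First, $I-R$ is invertible on $\ker P$. This is classical, and we include Doeblin's argument. Suppose that $0\le f\le1$ and $|f|_\eta\le K$. Given $y,y'\in Y$, pair their preimages $z,z'$ under each inverse branch of $F^n$. By~\eqref{eq:hyp}, $g_n(z)\ge c\,g_n(z')$ with $c\in(0,1)$ independent of $n,z,z'$. Fix $n\ge1$ with $K(\lambda^{-n}\diam Y)^\eta\le\frac12$, so that $|f(z)-f(z')|\le\frac12$. Then
\[
(R^nf)(y)\ge c\sum g_n(z')f(z)\ge c\,(R^nf)(y')-\tfrac c2\ge(R^nf)(y')-(1-\tfrac c2).
\]
By this and~\eqref{eq:LY}, $R^n$ contracts the seminorm $\max\{\sup f-\inf f,\,|f|_\eta/K\}$ on real functions by the factor $\max\{1-\frac c2,\theta\}<1$. On real functions of mean zero this seminorm is equivalent to $\|\cdot\|_\eta$. Taking real and imaginary parts, we see that $\sum_kR^k$ converges on $\ker P$, as required.

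Since $(I-R)P=0$, the family
\[
M(s)=(I-\hR(s))(I+s^{-1}P)
\]
extends analytically to $s=0$, with $M(0)f=(I-R)f+(Pf)R\varphi$. Thus $M(0)=I-R$ on $\ker P$, and $PM(0)=\bar\varphi P$. It follows that $M(0)$ is invertible and that $PM(0)^{-1}=\bar\varphi^{-1}P$. For small $s\ne0$, both $M(s)$ and $I+s^{-1}P$ are invertible, so
\[
Z(s)=(I+s^{-1}P)M(s)^{-1}.
\]
This has a simple pole at $0$ with residue $\bar\varphi^{-1}P$.

\smallskip
Invertibility is an open condition and inversion is analytic. By (ii) and~(iii), $Z$ is therefore analytic, except at $0$, on a neighbourhood of the compact segment $\{ib:|b|\le D\}$. Decrease $\eps$ so that this neighbourhood contains $\{|a|\le\eps,\,|b|\le D\}$. On the compact part of this rectangle where $|s|\ge\eps$, the bound holds by continuity.
\end{proof}

\subsection{A contour integral for $L_tv$}
\label{sec:contour}

Fix $\eps$ as in Lemma~\ref{lem:Z}. Vertical lines are oriented upwards.

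\begin{prop}\label{prop:formula}
Let $v\in\cF_{\delta,\eta,2}(Y^\varphi)$ have good support. For $t>0$ and $(y,u)\in Y^\varphi$,
\[
(L_tv)(y,u)=v(y,u-t)+\frac1{2\pi i}\int_{a=\eps}e^{s(t-u)}\big(Z(s)\hV(s)v\big)(y)\,ds .
\]
\end{prop}

\begin{proof}
Let $w\in L^\infty(Y^\varphi)$, and set $w=0$ outside $\{0\le u<\varphi(y)\}$. Then $w(F_t(z,u))=\sum_{n\ge0}w(F^nz,u+t-\varphi_n(z))$, where at most one term is nonzero. Translating $u$ in each term,
\[
\int_{Y^\varphi}v\;w\circ F_t\,d\mu^\varphi
=\bar\varphi^{-1}\sum_{n\ge0}\int_\R\int_Yv(z,u-t+\varphi_n(z))\,w(F^nz,u)\,d\mu(z)\,du .
\]
Since $R^n$ is dual to composition with $F^n$, this says that
\begin{equation}\label{eq:pointwise}
\begin{gathered}
(L_tv)(y,u)=v(y,u-t)+W(t-u)(y),\\
W(\tau)(y)=\sum_{n\ge1}\sum_{F^nz=y}g_n(z)\,v(z,\varphi_n(z)-\tau).
\end{gathered}
\end{equation}

Now $v_s(z)=\int_\R e^{-s\tau}v(z,\varphi(z)-\tau)\,d\tau$. On the line $a=\eps$, two integrations by parts give $|v_s(z)|\ll|s|^{-2}e^{\delta\varphi(z)}\|v\|_{\delta,\eta,2}$. Fourier inversion at the point $\tau-\varphi_{n-1}(Fz)$ therefore yields
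\[
v(z,\varphi_n(z)-\tau)=\frac1{2\pi i}\int_{a=\eps}e^{s\tau}e^{-s\varphi_{n-1}(Fz)}v_s(z)\,ds .
\]
Substitute this into~\eqref{eq:pointwise}. Fubini's theorem applies, because $|e^{-s\varphi_{n-1}}|\le e^{-2\eps(n-1)}$ and $|R^n(e^{\delta\varphi})|_\infty\le|R(e^{\delta\varphi})|_\infty<\infty$ by~\eqref{eq:tail}. We obtain
\[
W(\tau)(y)=\frac1{2\pi i}\int_{a=\eps}e^{s\tau}\sum_{n\ge1}\big(\hR(s)^{n-1}\hV(s)v\big)(y)\,ds .
\]
On this line $\hR(s)$ contracts the supremum norm by the factor $e^{-2\eps}$, so the series sums to $(Z(s)\hV(s)v)(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:Z} and~\eqref{eq:V}, for $|a|\le\eps$ and $|s|\ge\eps$,
\begin{equation}\label{eq:ZV}
\|Z(s)\hV(s)v\|_\eta\ll(1+|b|)\,\|Z(s)\|_{(b)}\|\hV(s)v\|_{(b)}\ll(1+|b|)^{3/2-m}\|v\|_{\delta,\eta,m}.
\end{equation}
Take $m=4$. Then we may move the contour in Proposition~\ref{prop:formula} to $a=-\eps$. The only pole crossed is $s=0$, where the residue is $\bar\varphi^{-1}P\hV(0)v=\int v\,d\mu^\varphi$. Hence
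\[
(L_tv)(y,u)-\int_{Y^\varphi}v\,d\mu^\varphi
=v(y,u-t)+\frac1{2\pi i}\int_{a=-\eps}e^{s(t-u)}\big(Z(s)\hV(s)v\big)(y)\,ds .
\]

We estimate the two terms in the norm $\|\cdot\|_{\delta,\eta,1}$. The first vanishes for $u\le t$, and by the definition of the weight its norm is at most $e^{-\delta t}\|v\|_{\delta,\eta,1}$. In the second, $|e^{s(t-u)}|\le e^{-\eps t}e^{\delta u}$, and $\partial_u$ multiplies the integrand by $-s$. So its norm is at most
\[
e^{-\eps t}\int_\R(1+|s|)\,\|Z(s)\hV(s)v\|_\eta\,db
\ll e^{-\eps t}\|v\|_{\delta,\eta,4}\int_\R(1+|b|)^{-3/2}\,db .
\]
The last integral is finite. This justifies differentiating under the integral sign and completes the proof.
\end{proof}

\begin{rmk}\label{rmk:three}
Interpolation saves one derivative, at the cost of replacing $\eps$ by $\eps/3$. Let $v$ have good support and $\|v\|_{\delta,\eta,3}\le1$. The bound~\eqref{eq:ZV} with $m=3$ is still integrable, so the contour shift gives $\|W(\tau)-\int v\,d\mu^\varphi\|_\eta\ll e^{-\eps\tau}$. Also, $W(\tau)=0$ for $\tau\le0$, and only $n\le1+\tau/2$ contribute to~\eqref{eq:pointwise}.

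The derivative $W''$ is given by the same sum with $v$ replaced by $w=\partial_u^2v$. Since $w$ has good support, for $z,z'\in Y_j$ and $u,u'\in\R$ we have $|w(z,u)|\le e^{\delta\Phi_j}\ll e^{\delta\varphi(z)}$ and
\[
|w(z,u)-w(z',u')|\le e^{\delta\Phi_j}\big(|u-u'|+|\varphi(z)-\varphi(z')|+d(z,z')^\eta\big).
\]
If $z,z'$ are paired preimages of $y,y'$ under $F^n$, with $u=\varphi_n(z)-\tau$ and $u'=\varphi_n(z')-\tau$, then by~\eqref{eq:hyp} both the bracket and $|g_n(z')/g_n(z)-1|$ are $\ll d(y,y')^\eta$. Each $n$ thus contributes $\ll|R^n(e^{\delta\varphi})|_\infty\ll1$ to $\|W''(\tau)\|_\eta$, so $\|W''(\tau)\|_\eta\ll1+\tau$ for $\tau\ge0$. Taylor's formula with step $h=e^{-\eps\tau/2}$ now gives
\[
\|W'(\tau)\|_\eta\ll h^{-1}e^{-\eps\tau}+h(1+\tau)\ll e^{-\eps\tau/3},\qquad\tau\ge0 .
\]
Putting $\tau=t-u$ in~\eqref{eq:pointwise}, we conclude that $\|L_tv-\int v\,d\mu^\varphi\|_{\delta,\eta,1}\ll e^{-\eps t/3}$.
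\end{rmk}

\end{document}
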